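# Surface-Tension-Driven Flows at Infinite Prandtl Number

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Bénard–Marangoni convection at infinite Prandtl number and bound the Nusselt number $\mathrm{Nu}$ in terms of the Marangoni number $\mathrm{Ma}$. The best previous bound is $\mathrm{Nu}\lesssim \mathrm{Ma}^{2/7}(\ln \mathrm{Ma})^{-1/7}$, whereas the boundary layer theory of Boeck and Thess for steady rolls predicts the rate $\mathrm{Ma}^{2/9}$. We prove $\mathrm{Nu}\lesssim \mathrm{Ma}^{2/9}$ for every steady two-dimensional solution, with no assumption on the number or shape of its cells. For arbitrary time-dependent solutions in two or three dimensions we prove $\mathrm{Nu}\lesssim \mathrm{Ma}^{1/4}$, uniformly in the horizontal periods. In particular, the exponent $2/7$ is not sharp.

# 1 Introduction

## 1.1 Motivation

The surface tension of most liquids decreases with temperature. When a thin layer is heated from below, its free surface is therefore pulled from warm regions towards cold ones. This mechanism produced the cells in Bénard's experiments, and it is important in drying films, welding and crystal growth. As for buoyancy-driven flows, the basic question is how much the motion can enhance the transport of heat when the forcing is strong.

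## 1.2 Bénard–Marangoni Convection

We use the model of Pearson (1958) at infinite Prandtl number. The fluid occupies $\Omega=\mathbb T\times(0,1)$, where $\mathbb T$ is a periodic interval or rectangle with coordinate $x$. The variable $y$ is the depth below the free surface. The velocity $u=(v,w)$ has horizontal part $v$, the pressure $p$ is periodic, and $\theta$ is the temperature of the bottom plate minus that of the fluid. The equations are

$$-\Delta u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\Omega,\tag{1}$$

$$\theta_t+u\cdot\nabla\theta-\Delta\theta=0\qquad\text{in }\Omega,\tag{2}$$

$$w=0,\qquad -\partial_yv=\mathrm{Ma}\,\nabla_x\theta,\qquad -\partial_y\theta=1\qquad\text{on }y=0,\tag{3}$$

$$u=0,\qquad\theta=0\qquad\text{on }y=1.\tag{4}$$

Let $g=\theta|_{y=0}$ and let $\bar g$ be its horizontal mean. The heat flux is prescribed, so efficient convection shows itself in a small temperature drop. The Nusselt number is

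$$\mathrm{Nu}=\frac1\delta,\qquad \delta=\liminf_{T\to\infty}\frac1T\int_0^T\bar g\,dt.\tag{5}$$

Boeck and Thess (2001) predicted $\mathrm{Nu}\sim\mathrm{Ma}^{2/9}$ for steady two-dimensional rolls. The heuristic is that a roll of speed $U$ has surface temperature variations of size $U^{-1/2}$, so that (3) gives $U\sim\mathrm{Ma}^{2/3}$. The thermal layer at the no-slip plate then has thickness $U^{-1/3}\sim\mathrm{Ma}^{-2/9}$.

Rigorous results have remained at a larger exponent. Hagstrom and Doering (2010) proved $\mathrm{Nu}\lesssim\mathrm{Ma}^{2/7}$ with the background field method. Fantuzzi, Pershin and Wynn (2018) lowered the prefactor, and their computations indicate that optimizing the background field gains only a logarithm. Such a gain was proved by Fantuzzi, Nobili and Wynn (2020), whose estimate

$$\mathrm{Nu}\lesssim\mathrm{Ma}^{2/7}(\ln\mathrm{Ma})^{-1/7}$$

is, to our knowledge, the best available, even for steady flows. We lower the exponent to $1/4$ in general and to the predicted value $2/9$ for steady two-dimensional flows.

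Our starting point is the analysis of Rayleigh–Bénard convection with slip walls in Bleitner (2024), see also Bleitner and Nobili (2024). We take two ideas from there. The first is the direct method, due to Seis (2015), which evaluates the heat flux in a thin strip where the normal velocity is small. The second is that a boundary integral of the form $\int u\cdot\nabla\rho$ equals a bulk integral containing only first derivatives. In Bleitner (2024) the function $\rho$ is the pressure. Here it is the temperature, and the integral is the work done by surface tension. We apply both ideas to truncations, of the temperature in the first case and of the velocity in the second.

Other ingredients also have precedents. Maximum and minimum principles entered convection bounds in Constantin and Doering (1999) and Arslan et al. (2021). Testing with truncations is standard for elliptic problems with $L^1$ data (Boccardo and Gallouët 1989). The homogenization of a scalar in fast steady cells was analyzed for prescribed flows by Childress (1979) and by Novikov, Papanicolaou and Ryzhik (2005). Our comparison of conjugate harmonic functions is a localized variant of P. Stein's (1933) proof of the M. Riesz inequality.

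## 1.3 Well-Posedness

All results are a-priori estimates. A solution is understood to be smooth up to the boundary and defined for all $t\ge0$. No sign or size condition is imposed on the initial temperature.

## 1.4 Structure of the Paper

Section 2 collects properties of the Stokes flow generated by a given surface temperature. The main results are stated in Section 3.1. They are proved in Section 3.2 for general solutions and in Section 3.3 for steady ones.

## 1.5 Notation

| Symbol | Meaning |
|---|---|
| $dx$ | Lebesgue measure on $\mathbb T$, normalized to total mass one. All integrals and norms use it. |
| $\Gamma$ | The horizontal period in the two-dimensional case. |
| $\hat f(\xi)$, $k$ | The horizontal Fourier coefficient at wave vector $\xi$, and $k=\lvert\xi\rvert$. |
| $f_\pm$ | $\max(\pm f,0)$. |
| $\lesssim$ | An inequality up to a constant depending only on $\mathbb T$. Further dependence is shown by a subscript. |

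An *absolute* constant is also independent of $\mathbb T$.

# 2 Marangoni Stress and Stokes Flow

In this section only (1) and the boundary conditions for the velocity are used.

## 2.1 Velocity Near the Plate

Averaging horizontally gives $\bar w=0$ and $\bar v=0$. For $\xi\ne0$, eliminating $p$ and $v$ gives

$$(\partial_y^2-k^2)^2\hat w=0,\qquad \hat w(0)=\hat w(1)=\hat w'(1)=0,\qquad \hat w''(0)=-\mathrm{Ma}\,k^2\hat g.$$

Define

$$\varphi_k(y)=\frac{y\sinh k\,\sinh(k(1-y))-k(1-y)\sinh(ky)}{\sinh^2k-k^2},\qquad \tau_k=\frac{\sinh^2k-k^2}{\sinh k\cosh k-k}>0.\tag{6}$$

The function $\varphi_k$ solves the differential equation, with $\varphi_k(0)=\varphi_k(1)=\varphi_k'(1)=0$, $\varphi_k'(0)=1$ and $\varphi_k''(0)=-2k/\tau_k$. The boundary value problem is uniquely solvable by an energy estimate, so

$$\hat w=\tfrac12\mathrm{Ma}\,k\,\tau_k\,\varphi_k(y)\,\hat g.\tag{7}$$

**Lemma 1 (Normal Velocity Bound).** *There is an absolute constant $C$ such that for $\frac12\le y\le1$*

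$$\|w(\cdot,y)\|_1\le C\,\mathrm{Ma}\,(1-y)^2\|g-\bar g\|_1.$$

*In the same range, $\|w(\cdot,y)\|_\infty\lesssim\mathrm{Ma}\,\|g-\bar g\|_1$.*

*Proof.* By (6), $k\tau_k\varphi_k(y)$ is a quotient of two odd entire functions of $k$. The denominator $\sinh k\cosh k-k$ has a triple zero at the origin and no other real zero, and the numerator is $O(k^3)$. The quotient is thus a smooth function of $(\xi,y)$ for all real wave vectors $\xi$. Each of its derivatives is bounded by a polynomial in $k$ times $e^{-ky}$.

Consequently, for $y\in[\frac12,1]$, the function $\partial_y^2w/\mathrm{Ma}$ is the convolution of the periodic function $g-\bar g$ with a kernel from a fixed bounded set of Schwartz functions. This gives

$$\|\partial_y^2w(\cdot,y)\|_1\le C\,\mathrm{Ma}\,\|g-\bar g\|_1,\qquad \|\partial_y^2w(\cdot,y)\|_\infty\lesssim\mathrm{Ma}\,\|g-\bar g\|_1.$$

Integrate twice from $y=1$, where $w=\partial_yw=0$. ∎

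## 2.2 Stream Function and Harmonic Extensions

For the rest of Section 2 the flow is two-dimensional. Write $u=(\partial_y\psi,-\partial_x\psi)$. Since $\bar v=0$, we may take $\psi=0$ on both boundaries. The rescaled surface velocity $s=2v(\cdot,0)/\mathrm{Ma}$ has mean zero, and (7) becomes

$$\hat s=i\operatorname{sgn}(\xi)\,\tau_k\,\hat g,\qquad \hat\psi=\tfrac12\mathrm{Ma}\,\varphi_k(y)\,\hat s.\tag{8}$$

On $\mathbb T\times(0,\infty)$ we define three harmonic functions with horizontal mean zero by

$$\hat S=e^{-ky}\hat s,\qquad \hat H=\tau_k^{-1}e^{-ky}\hat s,\qquad \hat X=-i\operatorname{sgn}(\xi)\hat H.\tag{9}$$

Thus $S$ extends $s$, $X$ extends $g-\bar g$, and $H$ is conjugate to $X$:

$$\partial_xH=\partial_yX,\qquad\partial_yH=-\partial_xX.\tag{10}$$

We measure the flow by the weak $L^{7/3}$ norm of $s$, and we also use a maximal function:

$$a=\sup_{t>0}\,t\,|\{|s|>t\}|^{3/7},\qquad N(x)=\sup_{y\ge0}\big(|X|+|S|\big)(x,y).$$

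**Lemma 2 (Harmonic Approximation).** *One has*

$$|\{N>t\}|\lesssim(a/t)^{7/3}\quad(t>0),\qquad \|N\|_2\lesssim a,\qquad \|\nabla(S-H)\|_\infty\lesssim a.\tag{11}$$

*Moreover, in $\Omega$,*

$$\psi=\tfrac12\mathrm{Ma}\,(yS+r),\qquad \|\nabla^2r\|_\infty\lesssim a,\qquad r=\partial_yr=0\ \text{ on }y=0.\tag{12}$$

*There is a constant $C_0=C_0(\Gamma)$ such that*

$$|r|\le C_0ay^2\ \text{ in }\Omega,\qquad |S|\le\tfrac12C_0a\ \text{ for }y\ge\tfrac12.\tag{13}$$

*Proof.* Since $\mathbb T$ has finite measure, $|\hat s|\le\|s\|_2\lesssim a$. For $k\ge2\pi/\Gamma$, formula (6) gives

$$|\tau_k-1|+|\tau_k^{-1}-1|+\|\varphi_k-ye^{-ky}\|_{C^2[0,1]}\lesssim e^{-k/2}.$$

Summing the Fourier series proves the last estimate in (11), as well as (12) and (13). It also shows that $g-\bar g$ differs from the Hilbert transform of $s$ by a function of size $O(a)$.

The Hilbert transform and the Poisson maximal operator are bounded on $L^q(\mathbb T)$ for $1<q<\infty$. By interpolation they are bounded on weak $L^{7/3}$ (see Grafakos 2014). This proves the first estimate in (11), which implies the second. ∎

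The next estimate holds however many cells the flow has.

**Lemma 3 (Energy in a Stream Tube).** *For every $h>0$,*

$$\int_{\{0<\psi<h\}}|\nabla\psi|^2\lesssim h\,\mathrm{Ma}\,a.$$

*Proof.* Let $\pi(t)=\min(t_+,h)$ and $\Pi(t)=\int_0^t\pi$. The left-hand side equals $-\int_\Omega\pi(\psi)\Delta\psi$. Since $\Delta(yS)=2\partial_yS$, (12) gives

$$\Delta\psi=2\partial_y(\psi/y)+O(\mathrm{Ma}\,a).$$

The last term contributes $O(h\,\mathrm{Ma}\,a)$. For the other one, the identity $t\pi-\Pi=\frac12\pi^2$ gives

$$-2\pi(\psi)\,\partial_y\frac\psi y=\frac{\pi(\psi)^2}{y^2}-2\,\partial_y\frac{\Pi(\psi)}y.$$

The function $\Pi(\psi)/y$ vanishes on both boundaries. With $N_1(x)=\sup_y|\psi|/y\lesssim\mathrm{Ma}\,(N(x)+a)$, we conclude from

$$\int_\Omega\frac{\pi(\psi)^2}{y^2}\le\int_{\mathbb T}\int_0^\infty\min\Big(N_1^2,\frac{h^2}{y^2}\Big)\,dy\,dx=2h\|N_1\|_1\lesssim h\,\mathrm{Ma}\,a.\qquad∎$$

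## 2.3 Boundary Gradients

The following is the form of the boundary gradient identity of Bleitner (2024, Section 2.3) that we need. For $\ell=0$ and $f(\cdot,0)=s$, the left-hand side of (14) is proportional to the work of the Marangoni stress.

**Lemma 4.** *Let $s\in L^2(\mathbb T)$ have mean zero and define $H$ and $X$ by (9). If $\ell>0$ and $f\in C^1(\mathbb T\times[\ell,\infty))$ vanishes for large $y$, then*

$$\int_{\{y=\ell\}}f\,\partial_xX\,dx=\int_{\{y>\ell\}}\nabla f\cdot\nabla H.\tag{14}$$

*If $Z\in H^1(\mathbb T\times(0,\infty))$ has trace $s$, then $\nabla H\in L^2$ and*

$$\int_{\{y>0\}}\nabla Z\cdot\nabla H=\sum_{\xi\ne0}\frac k{\tau_k}|\hat s(\xi)|^2.\tag{15}$$

*Proof.* Identity (14) follows from the divergence theorem, $\Delta H=0$ and (10). In the second statement the trace theorem gives $s\in H^{1/2}(\mathbb T)$, hence $\nabla H\in L^2$. Then (15) follows from Parseval's identity and $\int_0^\infty(k^2\hat Z-k\,\partial_y\hat Z)e^{-ky}\,dy=k\hat s$. ∎

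# 3 Heat Transport

## 3.1 Main Results

The first result applies to every solution.

**Theorem 5 (General System).** *There is an absolute constant $C$ such that every solution of (1)–(4) in two or three dimensions, with any horizontal periods and $\mathrm{Ma}\ge1$, satisfies*

$$\mathrm{Nu}\le C\,\mathrm{Ma}^{1/4}.$$

Theorem 5 is proved in Section 3.2.2. The thermal energy balance controls the large-scale part of $g$ by $\delta^{1/2}$, and this leads to the exponent $2/7$. The sign of $\theta$ improves the control to $\delta$, but only in $L^1$ with respect to space and time. Truncating the temperature makes this weaker norm sufficient.

For steady planar flows we obtain the exponents of Boeck and Thess.

**Theorem 6 (Steady System).** *For every $\Gamma>0$ there is a constant $C(\Gamma)$ such that every steady two-dimensional solution of (1)–(4) with period $\Gamma$ and $\mathrm{Ma}\ge1$ satisfies*

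$$\|g-\bar g\|_2\le C(\Gamma)\,\mathrm{Ma}^{-1/3},\qquad \|v(\cdot,0)\|_2\le C(\Gamma)\,\mathrm{Ma}^{2/3},\qquad \mathrm{Nu}\le C(\Gamma)\,\mathrm{Ma}^{2/9}.$$

Theorem 6 is proved in Section 3.3.2. It assumes no symmetry, stability or boundary layer structure. The table compares the bounds on $\mathrm{Nu}$.

| Solutions | Fantuzzi, Nobili and Wynn (2020) | This paper |
|---|---|---|
| Arbitrary, two or three dimensions | $\mathrm{Ma}^{2/7}(\ln\mathrm{Ma})^{-1/7}$ | $\mathrm{Ma}^{1/4}$ |
| Steady, two dimensions | $\mathrm{Ma}^{2/7}(\ln\mathrm{Ma})^{-1/7}$ | $\mathrm{Ma}^{2/9}$ |

Both theorems are upper bounds. We do not construct rolls attaining the rate $\mathrm{Ma}^{2/9}$, and we do not decide whether unsteady or three-dimensional flows can exceed it. The constant $C(\Gamma)$ comes from a compactness argument and is not explicit.

## 3.2 General System

### 3.2.1 The Direct Method

Testing (2) with $-\theta_-$ gives

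$$\frac12\frac d{dt}\|\theta_-\|_2^2+\|\nabla\theta_-\|_2^2+\|g_-\|_1=0.$$

Since $\|\theta_-\|_2\le\|\nabla\theta_-\|_2$, it follows that

$$\|\theta_-(t)\|_2\le e^{-t}\|\theta(0)\|_2,\qquad\int_0^\infty\|g_-\|_1\,dt<\infty.\tag{16}$$

In particular $\delta\ge0$. Let $T_j\to\infty$ realize the lower limit in (5), and set

$$A=\limsup_{j\to\infty}\frac1{T_j}\int_0^{T_j}\|g-\bar g\|_1\,dt.$$

**Lemma 7 (Localization at the Plate).** *If $\delta<\frac1{16}$, then*

$$A\le2\delta\qquad\text{and}\qquad 1\le C\,\mathrm{Ma}\,A\,\delta^3$$

*with an absolute constant $C$.*

*Proof.* We have $\|g\|_1=\bar g+2\|g_-\|_1$. By (16), the averages of $\|g\|_1$ over $[0,T_j]$ therefore converge to $\delta$. This proves $A\le2\delta$.

Fix $c\in(2\delta,\frac18)$ and put $\ell=4c$. Define

$$\chi(y)=\min\Big(1,\frac{1-y}\ell\Big),\qquad \beta(\theta)=\begin{cases}\theta,&\theta\le0,\\ c\,(1-e^{-\theta/c}),&\theta\ge0.\end{cases}$$

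The function $\beta$ is concave with Lipschitz derivative, and

$$\beta\le c,\qquad|\beta(\theta)|\le c+\theta_-,\qquad\beta'(\theta)\ge1-|\theta|/c.$$

Test (2) with $\chi\beta'(\theta)$ and discard the term containing $\beta''\le0$. This yields

$$\int_{\mathbb T}\beta'(g)\,dx\le\frac d{dt}\int_\Omega\chi\beta(\theta)+\frac1\ell\int_{\{y=1-\ell\}}\beta(\theta)\,dx+\frac1\ell\int_{\{1-\ell<y<1\}}w\,\beta(\theta).$$

By Lemma 1 and (16),

$$1-\frac{\|g\|_1}c\le\frac d{dt}\int_\Omega\chi\beta(\theta)+\frac14+\big(C\,\mathrm{Ma}\,c^3+C'e^{-t}\big)\|g-\bar g\|_1,$$

where $C$ is absolute and $C'$ is independent of time.

Average over $[0,T_j]$ and let $j\to\infty$. The time derivative contributes at most zero because $\beta\le c$. The term with $e^{-t}$ disappears because $A<\infty$. We obtain

$$\frac12\le1-\frac\delta c\le\frac14+C\,\mathrm{Ma}\,A\,c^3.$$

Letting $c\downarrow2\delta$ proves the claim. ∎

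### 3.2.2 Proof of the Theorem

*Proof of Theorem 5.* If $\delta\ge\frac1{16}$, then $\mathrm{Nu}\le16$. Otherwise Lemma 7 gives $1\le2C\,\mathrm{Ma}\,\delta^4$. ∎

## 3.3 Steady System

From now on the solution is steady and two-dimensional, and $t$ is a real variable unrelated to time. By Lemma 7, it remains to improve the bound on the surface temperature fluctuations.

### 3.3.1 A-Priori Estimates

**Lemma 8 (Dissipation Between Isotherms).** *For every continuous $\phi\ge0$,*

$$\int_\Omega\phi(\theta)|\nabla\theta|^2\le\int_{\mathbb R}\phi.$$

*Moreover, $a\le\|s\|_4\lesssim1$.*

*Proof.* Testing (2) with $\int_0^\theta\phi$ gives $\int_\Omega\phi(\theta)|\nabla\theta|^2=\int_{\mathbb T}\int_0^{g(x)}\phi(t)\,dt\,dx$, which proves the first claim.

For $\phi=1$ the same identity reads $\|\nabla\theta\|_2^2=\bar g$. Since $\bar g\le\|\nabla\theta\|_2$, we get $\|\nabla\theta\|_2\le1$. The trace theorem and (8) give $\|s\|_{H^{1/2}}\lesssim1$, and $H^{1/2}(\mathbb T)$ embeds in $L^4(\mathbb T)$. Finally, $a\le\|s\|_{7/3}\le\|s\|_4$. ∎

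The next lemma compares the surface temperature at two points lying above the same cell.

**Lemma 9 (Temperature Along a Stream Tube).** *Let $\beta\in C^2(\mathbb R)$ satisfy $0\le\beta'\le1$, $\int\beta'\le B$ and $\int|\beta''|\le2$, and put $b=\beta(\theta)$. Then $\|\nabla b\|_2^2\le B$.*

*Let further $h\ge1$ and $0<\eta<1$, and let $O$ be a connected, relatively open subset of $\mathbb T\times[\eta,1)$ on which $\psi>h$. Then there is a constant $c_O$ such that, whenever $(x,\eta)\in O$,*

$$|\beta(g(x))-c_O|\lesssim\frac1h+\Big(\frac{B\,\mathrm{Ma}\,a}{h^3}\Big)^{1/2}+\int_0^\eta|\nabla b(x,y)|\,dy.$$

*Proof.* The first claim is Lemma 8 with $\phi=(\beta')^2$.

Choose a smooth nondecreasing $Q$ with $Q=0$ on $(-\infty,0]$, $Q=1$ on $[h,\infty)$, $Q'\lesssim h^{-1}$ and $|Q''|\lesssim h^{-2}$. The vector field

$$j=Q'(\psi)\,(bu-\nabla b)$$

vanishes on $\{y=0\}$ and in $O$. By (2) and $u\cdot\nabla\psi=0$,

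$$\nabla\cdot j=-Q'(\psi)\beta''(\theta)|\nabla\theta|^2-Q''(\psi)\nabla\psi\cdot\nabla b.$$

Lemmas 8 and 3 therefore give

$$\|\nabla\cdot j\|_1\lesssim h^{-1}+h^{-2}(h\,\mathrm{Ma}\,a)^{1/2}B^{1/2}.\tag{17}$$

Let $q(x)=\int_0^\eta j_1(x,y)\,dy$ be the flux through a vertical segment. If $(x,\eta)\in O$, then $Q(\psi)$ equals $0$ at $y=0$ and $1$ at $y=\eta$. An integration by parts gives

$$q(x)=\beta(g(x))+\int_0^\eta\Big[(1-Q(\psi))\,\partial_yb-Q'(\psi)\,\partial_xb\Big]dy.$$

Since $h\ge1$,

$$|q(x)-\beta(g(x))|\lesssim\int_0^\eta|\nabla b|\,dy.\tag{18}$$

Now join two distinct points $(x_1,\eta),(x_2,\eta)\in O$ by a simple polygonal arc in $O$, and extend it vertically to the surface at both ends. The result is a simple arc in the annulus $\overline\Omega$ with both endpoints on the circle $\{y=0\}$. Together with one of the two arcs of that circle it bounds a disc. On the boundary of this disc, $j$ vanishes except on the two vertical segments, whose outward normals are opposite. Hence $|q(x_1)-q(x_2)|\lesssim\|\nabla\cdot j\|_1$. Fix $x_1$, set $c_O=q(x_1)$, and use (17) and (18). ∎

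**Lemma 10 (Surface Velocity Bound).** *Every steady two-dimensional solution satisfies*

$$a\lesssim\mathrm{Ma}^{-1/3}.$$

*Proof.* Suppose there is a sequence of steady solutions, all with period $\Gamma$, along which

$$\mathcal R=\mathrm{Ma}\,a^3\to\infty.$$

We suppress the index, and limits and $o(\cdot)$ refer to this sequence. The proof has five steps.

- (a) Choose a velocity level and a boundary layer depth.
- (b) Show that the temperature is almost constant above each cell.
- (c) Propagate this information downwards by subharmonicity.
- (d) Extract a nonzero limit of the normalized surface velocity.
- (e) Show that surface tension does no positive work on this limit, contradicting (15).

**(a) Choice of scales.** Choose $\kappa>0$ such that $m=|\{|s|>\kappa\}|$ satisfies

$$\tfrac12a^{7/3}\le\kappa^{7/3}m\le a^{7/3}.\tag{19}$$

Since $m\le1$, we have $a\lesssim\kappa$. Lemma 8 gives $\kappa^4m\lesssim1$ and $a\lesssim1$. It follows that

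$$\kappa m\lesssim1,\qquad\kappa^3m\gtrsim a^3,\qquad\kappa^2m\gtrsim a^3.\tag{20}$$

For the last inequality, use $(\kappa^2m)^5(\kappa^4m)=(\kappa^{7/3}m)^6\gtrsim a^{14}\gtrsim a^{15}$. From (11) and (19) we also get, for all $t>0$,

$$|\{N>t\kappa\}|\lesssim t^{-7/3}m,\qquad\int_{\{N>t\kappa\}}N^2\,dx\lesssim t^{-1/3}\kappa^2m.\tag{21}$$

Set

$$K=\mathcal R^{1/4}\to\infty,\qquad\eta=\kappa mK^{-2}\to0,\qquad B=4K\kappa.$$

Choose $\beta$ as in Lemma 9, with $\beta(t)=t-\bar g$ for $|t-\bar g|\le K\kappa$ and $\beta'(t)=0$ for $|t-\bar g|\ge2K\kappa$. By (21) and Lemma 9,

$$\|g-\bar g-\beta(g)\|_2^2\lesssim K^{-1/3}\kappa^2m,\qquad \eta\|\nabla b\|_2^2\le4K^{-1}\kappa^2m.\tag{22}$$

The trace theorem gives $\sum k|\widehat{\beta(g)}|^2\lesssim\|\nabla b\|_2^2$, and $(1-e^{-k\eta})^2\le\min(1,k\eta)$. Splitting $g-\bar g$ into $\beta(g)$ and the remainder, and using (8) and (22), we obtain

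$$\|X(\cdot,\eta)-(g-\bar g)\|_2^2+\|S(\cdot,\eta)-s\|_2^2=o(\kappa^2m).\tag{23}$$

**(b) The temperature above a cell.** Define the harmonic functions

$$Y=\frac{S-C_0ay}\kappa,\qquad R=Y-\frac H\kappa.$$

By Lemma 2 and $a\lesssim\kappa$,

$$|\nabla R|\lesssim1,\qquad Y\le0\ \text{ for }y\ge\tfrac12,\qquad\psi\ge\tfrac12\mathrm{Ma}\,\kappa\,yY\ \text{ in }\Omega.\tag{24}$$

Fix $\lambda>0$, independently of the sequence, and let

$$D=\{y\ge\eta,\ Y>\lambda\},\qquad D_y=\{x:(x,y)\in D\}.$$

Since $Y\le N/\kappa$, (21) gives, for all $y\ge\eta$,

$$|D_y|+\int_{D_y}Y^2\,dx\lesssim_\lambda m.\tag{25}$$

The function $Y(\cdot,y)$ is real analytic with negative mean, so $D_y$ is a finite union of proper arcs. By the maximum principle, every component of $D$ meets $\{y=\eta\}$. Thus $D$ has finitely many components.

By (24), on $D$ we have $\psi>h:=\frac12\lambda\,\mathrm{Ma}\,\kappa\eta$. From (19) and (20),

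$$h\gtrsim_\lambda\mathcal R^{1/2},\qquad h\kappa\gtrsim_\lambda\mathcal R^{1/2},\qquad\frac{B\,\mathrm{Ma}\,a}{h^3\kappa^2}\lesssim_\lambda\frac{K^7a}{\mathrm{Ma}^2\kappa^7m^3}\lesssim\mathcal R^{-1/4}.$$

Hence Lemma 9 eventually applies to every component $O$ of $D$, and the first two terms in its bound are $o(\kappa)$, uniformly in $O$. Define $W$ on $D$ by

$$W=\frac{X-c_O}\kappa\quad\text{on }O.$$

The squared $L^2$ norm of the third term in Lemma 9 is at most $\eta\|\nabla b\|_2^2$. Combining that lemma with (22), (23) and (25) yields

$$\int_{D_\eta}W(x,\eta)^2\,dx=o(m).\tag{26}$$

**(c) Subharmonicity.** Let $P(t)=\sqrt{1+t^2}-1$. Then

$$0\le P\le|t|,\qquad|P'|\le1,\qquad P''=(1+P)^{-3},\qquad t^2=P\,(2+P).$$

Distinguishing the cases $P\le\frac14$ and $P\ge\frac14$ shows that $\frac12P''+P\ge\frac1{10}(2+P)$.

Let $F\in C^2(\mathbb R)$ vanish on $(-\infty,\lambda]$ and satisfy $F''(t)=(t-\lambda)/(1+t^3)$ for $t>\lambda$. Put $\rho=\min(F,F'')$. As $t\downarrow\lambda$, the functions $F,F',F''$ vanish to orders $3,2,1$. As $t\to\infty$, they are comparable to $t,1,t^{-2}$. Therefore

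$$F(t)\lesssim_\lambda t,\qquad F'(t)^2\lesssim_\lambda t^2\rho(t)\qquad\text{for }t>\lambda.\tag{27}$$

Set $V=P(W)F(Y)$ on $D$ and $V=0$ elsewhere. This function is $C^2$ on $\{y\ge\eta\}$, because $D$ has finitely many components and $F,F',F''$ vanish at $\lambda$.

By (10), $\nabla W$ is obtained by rotating $\nabla Y-\nabla R$ through a right angle. Hence

$$|\nabla W|^2\ge\tfrac12|\nabla Y|^2-|\nabla R|^2,\qquad|\nabla W\cdot\nabla Y|\le|\nabla R||\nabla Y|.$$

Both $W$ and $Y$ are harmonic in $D$. Writing $P=P(W)$, $F=F(Y)$ and $\rho=\rho(Y)$, we find there

$$\begin{aligned}\Delta V&=P''F|\nabla W|^2+PF''|\nabla Y|^2+2P'F'\,\nabla W\cdot\nabla Y\\&\ge\tfrac1{10}(2+P)\rho|\nabla Y|^2-F|\nabla R|^2-2F'|\nabla R||\nabla Y|\\&\ge\tfrac1{20}(2+P)\rho|\nabla Y|^2-C_\lambda Y^2.\end{aligned}$$

The last step uses Young's inequality, (24) and (27).

For $\eta\le y\le\frac12$ define

$$J(y)=\frac1m\int_{\mathbb T}V\,dx,\qquad G(y)=\frac1m\int_{D_y}(2+P)\rho|\nabla Y|^2\,dx,\qquad E(y)=\int_y^{1/2}G.$$

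Integrating the inequality for $\Delta V$ in $x$ and using (25) gives $J''\ge\frac1{20}G-C_\lambda$. By (24), $J$ vanishes near $y=\frac12$, so $-J'\ge\frac1{20}E-C_\lambda$. A second integration yields

$$J(\ell)+\frac1{20}\int_\eta^\ell E(y)\,dy\le J(\eta)+C_\lambda\ell\qquad\text{for }\eta\le\ell\le\tfrac12.\tag{28}$$

Both terms on the left are nonnegative. By the Cauchy–Schwarz inequality and (25)–(27),

$$J(\eta)\to0.\tag{29}$$

**(d) A nonzero limit.** Horizontal reflection maps solutions to solutions. It replaces $s(x)$ by $-s(-x)$, acts in the same way on $S$ and $H$, and preserves $a$, $\kappa$ and $m$. We may therefore assume $|\{s>\kappa\}|\ge m/2$.

Take $\lambda=\frac14$. Let $\Phi_0$ be a convex $C^2$ function that vanishes on $(-\infty,\frac12]$, has $\Phi_0''$ supported in $[\frac12,\frac34]$, and satisfies $\Phi_0(\frac34)=1$. Put

$$I(y)=\frac1m\int_{\mathbb T}\Phi_0(Y)\,dx.$$

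By (23), Chebyshev's inequality and $a\eta/\kappa\to0$, we have $I(\eta)\ge\frac12-o(1)$. On the other hand, $I$ vanishes near $y=\frac12$, and

$$I''=\frac1m\int_{\mathbb T}\Phi_0''(Y)|\nabla Y|^2\,dx\lesssim G.$$

Thus $-I'\lesssim E$, and (28) and (29) give $I(\eta)-I(\ell)\lesssim\ell+o(1)$. For a sufficiently small fixed $\ell_0>0$, it follows that eventually $I(\ell_0)>0$. Consequently

$$\max_x\frac{S(x,\ell_0)}\kappa\ge\frac12.\tag{30}$$

The functions $s/\kappa$ are bounded in $L^2$. Pass to a subsequence such that $s/\kappa\rightharpoonup s_*$ in $L^2$ and $C_0a/\kappa\to M$. Let $S_*$ and $H_*$ be associated with $s_*$ by (9). Then

$$S/\kappa\to S_*,\qquad H/\kappa\to H_*,\qquad Y\to Y_*:=S_*-My$$

locally uniformly in $\{y>0\}$, together with all derivatives. The function $s_*$ has mean zero, and $s_*\ne0$ by (30).

**(e) The work done on the limit.** Let $\Phi\in C^1(\mathbb R)$ satisfy $\Phi(0)=0$ and $0\le\Phi'\le1$, with $\Phi'$ compactly supported in $(0,\infty)$. Apply steps (b) and (c) with $\lambda$ strictly below the support of $\Phi'$. Then $\Phi'\lesssim_\Phi\rho\le F$.

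For $\eta\le\ell\le\frac12$, use (14) with $f=\Phi(Y)$. On each arc of $D_\ell$ we have $\partial_xX/\kappa=\partial_xW$, and $\Phi(Y)$ vanishes at the endpoints. Hence

$$\int_{\{y>\ell\}}\Phi'(Y)\,\nabla Y\cdot\frac{\nabla H}\kappa=-\int_{D_\ell}W\,\Phi'(Y)\,\partial_xY\,dx.$$

Using $W^2=P(W)(2+P(W))$, the Cauchy–Schwarz inequality and $m\le1$, we obtain

$$\Big|\int_{\{y>\ell\}}\Phi'(Y)\,\nabla Y\cdot\frac{\nabla H}\kappa\Big|\lesssim_\Phi\big(J(\ell)\,G(\ell)\big)^{1/2}.\tag{31}$$

We now choose $\ell$. Let $\varepsilon=2\eta+J(\eta)$, which tends to zero. Since $E$ is nonincreasing, (28) gives $(\varepsilon-\eta)E(\varepsilon)\lesssim_\lambda\varepsilon$, and so $\int_\varepsilon^{1/2}G\lesssim_\lambda1$. There is therefore an $\ell\in[\varepsilon,\sqrt\varepsilon]$ with $\ell\,G(\ell)\lesssim_\lambda|\ln\varepsilon|^{-1}$. For this $\ell$, (28) also gives $J(\ell)\lesssim_\lambda\ell$. Thus $\ell\to0$ and the right-hand side of (31) tends to zero.

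The integrand in (31) is supported in $\{y\le\frac12\}$. It is bounded below uniformly, because

$$\nabla Y\cdot\frac{\nabla H}\kappa=\nabla Y\cdot(\nabla Y-\nabla R)\ge\tfrac12|\nabla Y|^2-\tfrac12|\nabla R|^2.\tag{32}$$

Fatou's lemma gives $\int\Phi'(Y_*)\,\nabla Y_*\cdot\nabla H_*\le0$. Letting $\Phi'$ converge pointwise to the indicator function of $(0,\infty)$ and using Fatou's lemma again, we find

$$\int_{\{y>0\}}\nabla(S_*-My)_+\cdot\nabla H_*\le0.\tag{33}$$

The limit of (32) then shows that $\nabla(S_*-My)_+\in L^2$.

The derivation of (33) did not use the assumption $|\{s>\kappa\}|\ge m/2$. It thus applies to the reflected sequence as well, and gives $\nabla(-S_*-My)_+\in L^2$ together with

$$-\int_{\{y>0\}}\nabla(-S_*-My)_+\cdot\nabla H_*\le0.\tag{34}$$

Set $Z=(S_*-My)_+-(-S_*-My)_+$. This function belongs to $H^1(\mathbb T\times(0,\infty))$. Since $|Z-S_*|\le My$, its trace is $s_*$. Adding (33) and (34) and applying (15), we arrive at

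$$\sum_{\xi\ne0}\frac k{\tau_k}|\hat s_*(\xi)|^2=\int_{\{y>0\}}\nabla Z\cdot\nabla H_*\le0.$$

Hence $s_*=0$, which contradicts step (d). ∎

### 3.3.2 Proof of the Theorem

*Proof of Theorem 6.* By (11) and Lemma 10,

$$\|g-\bar g\|_2+\|s\|_2\lesssim a\lesssim\mathrm{Ma}^{-1/3}.$$

Since $v(\cdot,0)=\frac12\mathrm{Ma}\,s$, this proves the first two estimates. For a steady solution $A=\|g-\bar g\|_1\lesssim\mathrm{Ma}^{-1/3}$. Thus either $\mathrm{Nu}\le16$, or Lemma 7 gives

$$\mathrm{Nu}^3\le C\,\mathrm{Ma}\,A\lesssim\mathrm{Ma}^{2/3}.\qquad∎$$
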